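\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem-var}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\End}{End}

\newcommand{\mC}{\mathbb C}
\newcommand{\mP}{\mathbb P}
\newcommand{\mA}{\mathbb A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
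\newcommand{\calO}{\mathcal O}
\newcommand{\scrP}{\mathscr P}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfB}{\mathsf B}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Universal spinor coordinates and Ulrich sheaves]{Universal spinor coordinates and Ulrich sheaves\\ on intersections of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M15, 14N15, 13C14, 20C30}
\keywords{Wronski map, orthogonal Grassmannian, Sergeev algebra, Ulrich sheaves, Richardson varieties}

\begin{abstract}
Let $X$ be a complex Grassmannian or a maximal orthogonal Grassmannian. We construct explicit commuting elements of the Sergeev algebra whose joint eigenvalues are the spinor coordinates of the points in a fibre of the orthogonal Wronski map. This extends the universal Pl\"ucker coordinates of Karp and Purbhoo to the orthogonal case. In both cases we deduce that every non-empty intersection of osculating Schubert varieties of $X$, in particular every Richardson variety, is the support of an Ulrich sheaf. This solves the existence problem of Eisenbud and Schreyer for these intersections.
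\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be either a complex Grassmannian $\Gr(l,l+m)$ in its Pl\"ucker embedding (\emph{case $\sfA$}), or a maximal orthogonal Grassmannian $\OG(m,2m+1)$ in its spinor embedding (\emph{case $\sfB$}). A point of $X$ can be regarded as a space of polynomials in one variable, and so it has a Wronskian. The zeros of the Wronskian record the position of the point with respect to the flags osculating a rational normal curve. Schubert varieties attached to distinct osculating flags always meet in the expected dimension (see \cite{EH}, \cite{Pu}). The intersections of two of them are the Richardson varieties. With more flags one gets a much larger family, which already contains curves of arbitrarily high genus \cite{GL}. We consider two problems about this situation.

The first is the \emph{inverse Wronski problem}: to find all the points of $X$ with a given Wronskian. In case $\sfA$, Mukhin, Tarasov and Varchenko \cite{MTV1}, \cite{MTV2} identified the solutions with the spectrum of the Gaudin model. Karp and Purbhoo \cite{KaP} then gave a closed answer: the Pl\"ucker coordinates of the solutions are the eigenvalues of explicit elements in the group algebra of a symmetric group. Closely related operators appear in \cite{ALTZ}. In case $\sfB$, Purbhoo \cite{Pu} proved reality and transversality by embedding $X$ in an ordinary Grassmannian, but to our knowledge no such formula for the spinor coordinates is in the literature.

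The second is the existence of \emph{Ulrich sheaves}. A non-zero coherent sheaf $\calE$ on a $d$-dimensional projective scheme $Y$ is Ulrich with respect to a very ample line bundle $L$ if
$$
H^i(Y,\calE\otimes L^{-j})=0 \qquad \text{for all } i \text{ and all } 1\leq j\leq d .
$$
Eisenbud and Schreyer \cite{ESW} asked whether every embedded projective variety is the support of such a sheaf. When it is, a power of its Chow form is a determinant of linear forms \cite{ESW}, and its cone of cohomology tables equals that of $\mP^d$ \cite{ES}. The answer is positive for curves and Veronese varieties \cite{ESW}, complete intersections \cite{HUB}, generic determinantal varieties \cite{BRW} and Grassmannians \cite{CM}. The construction in \cite{CM} uses irreducible homogeneous bundles, and on most isotropic Grassmannians no such bundle is Ulrich \cite{Fo}. Anghel \cite{An} and Lopez \cite{Lo} recently showed that over $\mC$ the answer is negative in general. The problem is therefore to decide it for given classes of varieties.

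In this paper we solve the first problem in case $\sfB$, and the second one for all intersections of osculating Schubert varieties in both cases.

To state the results, let $\scrP$ be the set of partitions in case $\sfA$ and of strict partitions in case $\sfB$. Let $\calK$ be the set of positive integers in case $\sfA$ and of odd positive integers in case $\sfB$. For $\lambda\in\scrP$, let $b_\lambda$ be the Schur function, respectively the Schur $Q$-function, written in the usual time variables $t=(t_k)_{k\in\calK}$ (see Section~\ref{s:prel}). The homogeneous coordinates $\Delta_\lambda$ of $X$ and the Schubert varieties $X_\lambda$, of dimension $|\lambda|$, are indexed by elements of $\scrP$.

Let $A_n$ be the group algebra of $S_n$ in case $\sfA$. In case $\sfB$ let it be the Sergeev algebra, generated by $S_n$ and by Clifford generators $c_1,\ldots,c_n$. Denoting by $s_{ij}$ the transpositions, set $\sigma_{ij}=s_{ij}$ in case $\sfA$ and $\sigma_{ij}=(1+c_ic_j)s_{ij}$ in case $\sfB$. If $J\subset\{1,\ldots,n\}$ has $k$ elements and $i=\max J$, set
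\begin{equation}\label{eq:CJ}
C_J=\sum \sigma_{j_1i}\,\sigma_{j_2i}\cdots\sigma_{j_{k-1}i},
\end{equation}
where the sum is over the orderings $(j_1,\ldots,j_{k-1})$ of $J\smallsetminus\{i\}$. We define $\beta_\lambda(z)\in A_n[z_1,\ldots,z_n]$ by
\begin{equation}\label{eq:T}
T(z;t)=\sum_{\Pi}\ \prod_{\{i\}\in\Pi}(z_i+t_1)\prod_{J\in\Pi,\ |J|>1}|J|\,t_{|J|}\,C_J
\ =\ \sum_{\lambda\in\scrP}\beta_\lambda(z)\,b_\lambda(t),
\end{equation}
where $\Pi$ runs over the partitions of the set $\{1,\ldots,n\}$ into blocks with cardinalities in $\calK$.

\begin{theorem-var}[Theorem~\ref{teo:relations}, Proposition~\ref{prop:idempotents} and Theorem~\ref{teo:spectrum}]\label{teo-var:coordinates}
The elements $\beta_\lambda(z)$ commute and satisfy all the homogeneous equations of $X$. If $|\nu|=n$, then $\beta_\nu$ is a positive multiple of a non-zero central idempotent $e^\nu\in A_n$. For every Schubert variety $X_\nu$ of dimension $n$ and every $z\in\mC^n$, the joint eigenvalues of the $\beta_\lambda(z)$ on $e^\nu A_n$ are exactly the coordinates of the points of $X_\nu$ with Wronski polynomial $(u+z_1)\cdots(u+z_n)$.
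\end{theorem-var}

In case $\sfB$ the Wronski polynomial is the square root of the Wronskian. In case $\sfA$ the theorem is that of Karp and Purbhoo, whose proof is combinatorial. We include this case because our argument treats the two at once.

For $a\in\mC$, let $X^\mu(a)$ be the Schubert variety of codimension $|\mu|$ attached to the osculating flag at $a$. The varieties $X_\nu$ are attached to the flag at infinity.

\begin{theorem-var}[Theorem~\ref{teo:ulrich}]\label{teo-var:ulrich}
Let $a_1,\ldots,a_s\in\mC$ be distinct, and suppose that the scheme
$$
Y=X_\nu\cap X^{\mu_1}(a_1)\cap\ldots\cap X^{\mu_s}(a_s)
$$
is not empty. Then for every $k\geq1$ there is an $\calO_Y$-module with support $Y$ which is Ulrich with respect to $\calO_Y(k)$. In particular, this holds for every Richardson variety in a Grassmannian or in a maximal orthogonal Grassmannian.
\end{theorem-var}

The two theorems are linked by the fact that $\beta_\lambda(z)$ has degree at most one in each variable. This allows us to transfer Ulrich line bundles from $(\mP^1)^d$ to $Y$. Our method needs osculating flags. We make no claim about intersections for three or more general flags, nor about other flag varieties.

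The proof of Theorem~\ref{teo-var:coordinates} takes place in the rational Cherednik algebra with large centre of Etingof and Ginzburg \cite{EG}, and in its Hecke--Clifford analogue introduced by Wang \cite{Wa}. We show that $T(z;t)$ is the action, on a standard module, of a central element which is a product of $n$ commuting factors. This element is an operator form of the Calogero--Moser tau function (see \cite{Wi} for case $\sfA$). The properties of these algebras that we use are proved below.

Section~\ref{s:prel} fixes the notation and states the classical results we rely on. In Section~\ref{s:central} we construct the central elements and show that they satisfy the equations of $X$. Theorem~\ref{teo-var:coordinates} is proved in Section~\ref{s:coordinates}, and Theorem~\ref{teo-var:ulrich} in Section~\ref{s:ulrich}.

\section{Notations and preliminaries}\label{s:prel}

\subsection{Generalities}

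We work over $\mC$, and we write $[n]=\{1,\ldots,n\}$. The set $\scrP$ is ordered by inclusion of diagrams, which are shifted in case $\sfB$. We denote by $f^\lambda$ the number of saturated chains from $\varnothing$ to $\lambda$ in $\scrP$.

Give the variable $t_k$ degree $k$. In case $\sfA$, $b_\lambda(t)$ is the Schur function $s_\lambda$, the power sums being $p_k=kt_k$. In case $\sfB$ it is the Schur $Q$-function $Q_\lambda$, with $p_k=kt_k/2$. The $b_\lambda$ form a homogeneous basis of $\mC[t]$, so every formal series in $t$ has a unique expansion in them. Set
$$
\xi(y)=\sum_{k\in\calK}t_ky^k,\qquad \xi'(y)=\sum_{k\in\calK}kt_ky^{k-1},\qquad \partial=\partial/\partial t_1 .
$$
The Pieri rule and its adjoint (see \cite[I.5 and III.8]{Ma}) give
\begin{equation}\label{eq:pieri}
t_1^n\in\sum_{|\nu|=n}\mathbb Z_{>0}\,b_\nu,\qquad\qquad
\partial b_\lambda=\sum_{\mu\subset\lambda,\ |\mu|=|\lambda|-1}b_\mu .
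\end{equation}
In particular $b_\lambda(u,0,0,\ldots)=f^\lambda u^{|\lambda|}/|\lambda|!$.

In case $\sfB$, the algebra $A_n$ is generated by $S_n$ and $c_1,\ldots,c_n$ with the relations
$$
c_i^2=1,\qquad c_ic_j=-c_jc_i\quad(i\neq j),\qquad wc_iw^{-1}=c_{w(i)}\quad (w\in S_n).
$$
The products $c_{i_1}\cdots c_{i_r}w$ with $i_1<\ldots<i_r$ form its \emph{standard basis}. In case $\sfA$ the standard basis is $S_n$. For $I\subset[n]$, let $A_I\subset A_n$ be the copy of $A_{|I|}$ defined by the increasing bijection $[|I|]\to I$. The element $C_J$ lies in $A_J$ and is even in the Clifford generators. Hence $C_J$ and $C_{J'}$ commute if $J\cap J'=\varnothing$, and the order of the factors in \eqref{eq:T} does not matter.

\subsection{Schubert varieties and the Wronski map}\label{ssec:schubert}

Let $\rho\in\scrP$ be the rectangle $(m^l)$ in case $\sfA$ and the staircase $(m,m-1,\ldots,1)$ in case $\sfB$. Let $V$ be the span of the $b_\lambda$ with $\lambda\subset\rho$, and let $\Delta_\lambda$ be the corresponding coordinates on $V$. We realize $X$ in the space of lines $\mP(V)$ as follows.

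In case $\sfA$, we identify $V$ with $\bigwedge^l\mC^{l+m}$ by $b_\lambda\mapsto\epsilon_{\lambda_1+l}\wedge\ldots\wedge\epsilon_{\lambda_l+1}$, where $(\epsilon_i)$ is the canonical basis. Then $X$ is the variety of decomposable vectors. In case $\sfB$, $X$ is the closure of the set of points
$$
\sum_{\lambda\subset\rho}\Pf(\Xi_{\lambda_i\lambda_j})\,b_\lambda .
$$
Here $\Xi$ is a skew-symmetric matrix with indices $0,\ldots,m$, and a part $0$ is appended to $\lambda$ when its length is odd. In both cases $\widehat X\subset V$ denotes the affine cone over $X$.

The Schubert varieties and the opposite Schubert varieties are cut out in $X$, as schemes, by linear equations:
$$
X_\nu=\{\Delta_\lambda=0 \text{ for } \lambda\not\subset\nu\},\qquad
X^\mu=\{\Delta_\lambda=0 \text{ for } \lambda\not\supset\mu\}.
$$
They are irreducible. The variety $X_\nu$ has dimension $|\nu|$ and degree $f^\nu$, and $X^\mu$ has codimension $|\mu|$. The cells $X_\nu\cap\{\Delta_\nu\neq0\}$ are affine spaces and form a partition of $X$. For these facts and for the following straightening law, see \cite{Se}.

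\begin{theorem}[\cite{Se}]\label{teo:straightening}
Let $\lambda,\mu\subset\rho$ be incomparable. Then, as a function on $\widehat X$, the product $\Delta_\lambda\Delta_\mu$ is a linear combination of products $\Delta_\eta\Delta_\zeta$, where $\eta$ strictly contains both $\lambda$ and $\mu$, and $\zeta$ is strictly contained in both.
\end{theorem}

By \eqref{eq:pieri}, $\partial$ acts on $V$ as a principal nilpotent element of $\mathfrak{sl}_{l+m}$, respectively of $\mathfrak{so}_{2m+1}$. Thus the translation $e^{a\partial}:t_1\mapsto t_1+a$ preserves $X$. The \emph{osculating Schubert varieties} are the $X_\nu$ and the translates
$$
X^\mu(a)=e^{-a\partial}X^\mu\qquad(a\in\mC).
$$

\begin{definition}
The \emph{Wronski polynomial} of $\tau\in V$ is
$$
\Wr_\tau(u)=\tau(u,0,0,\ldots)=\sum_{\lambda\subset\rho}\frac{f^\lambda}{|\lambda|!}\,\Delta_\lambda(\tau)\,u^{|\lambda|}.
$$
\end{definition}

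For $\tau\in\widehat X$ this is, up to a scalar, the Wronskian of the corresponding space of polynomials in case $\sfA$, and its square root in case $\sfB$ (see \cite{KaP}, \cite{Pu}). We will only use the definition.

On the cell of $\lambda$ the Wronski polynomial has degree exactly $|\lambda|$, so it is non-zero at every point of $X$. It therefore defines a linear projection without base points $X_\nu\to\mP^{|\nu|}$, which is finite of degree $f^\nu$. Moreover, for $\tau$ in the cone over $X^\mu(a)$ we have
\begin{equation}\label{eq:order}
\Wr_\tau(u)=\frac{f^\mu}{|\mu|!}\,\Delta_\mu(e^{a\partial}\tau)\,(u-a)^{|\mu|}+\text{higher powers of }(u-a).
\end{equation}

\subsection{Solitons}

The next statement combines two classical facts. The first is that the series below are the soliton tau functions of the KP hierarchy in case $\sfA$, and of the BKP hierarchy in case $\sfB$ \cite{DJKM}, \cite{JM}. The second is that the coefficients of a tau function in the basis $b_\lambda$ satisfy the Pl\"ucker relations, respectively the equations of pure spinors \cite{Sa}, \cite{Yo}.

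\begin{theorem}[\cite{DJKM}, \cite{JM}, \cite{Sa}, \cite{Yo}]\label{teo:solitons}
Let $\alpha_i,u_i,v_i\in\mC$ for $i\in[n]$. For $i<j$ set
$$
K_{ij}=\begin{cases}
\dfrac{(u_i-u_j)(v_i-v_j)}{(u_i-v_j)(v_i-u_j)} & \text{in case }\sfA,\\[3mm]
\dfrac{(u_i-u_j)(v_i-v_j)}{(u_i-v_j)(v_i-u_j)}\cdot\dfrac{(u_i+v_j)(v_i+u_j)}{(u_i+u_j)(v_i+v_j)} & \text{in case }\sfB,
\end{cases}
$$
and assume that no denominator vanishes. If
$$
\sum_{I\subset[n]}\ \prod_{i\in I}\alpha_ie^{\xi(u_i)-\xi(v_i)}\prod_{i,j\in I,\ i<j}K_{ij}=\sum_{\lambda\in\scrP}\kappa_\lambda b_\lambda(t),
$$
then $\sum_{\lambda\subset\rho}\kappa_\lambda b_\lambda\in\widehat X$.
\end{theorem}

\section{Dunkl elements and central tau functions}\label{s:central}

Fix $n$, and let $F=\mC(y_1,\ldots,y_n)[q_1,\ldots,q_n]$. The group $S_n$ acts on $F$ by permuting both sets of variables. In case $\sfB$ we let $c_i$ change the sign of $y_i$ and fix all the other variables, including $q_i$. Let $\calD=F\rtimes A_n$ be the crossed product. It is a free left $F$-module on the standard basis of $A_n$. Distinct elements of this basis act differently on $\mC(y_1,\ldots,y_n)$, so the centralizer of $y_1,\ldots,y_n$ in $\calD$ is $F$.

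\subsection{Commutation relations}

For $i\neq j$, set $r^0_{ij}=(y_i-y_j)^{-1}s_{ij}$. In case $\sfA$ set
$$
r_{ij}=r^0_{ij},\qquad \omega_{ij}=\frac1{(y_i-y_j)^2}.
$$
In case $\sfB$ we have $c_ir^0_{ij}c_i=c_jr^0_{ij}c_j=-(y_i+y_j)^{-1}c_ic_js_{ij}$, and we set
$$
r_{ij}=r^0_{ij}+c_ir^0_{ij}c_i,\qquad \omega_{ij}=\frac1{(y_i-y_j)^2}+\frac1{(y_i+y_j)^2}.
$$
In this case $r_{ij}$ commutes with all the Clifford generators. In both cases $r_{ji}=-r_{ij}$, and $wr_{ij}w^{-1}=r_{w(i)w(j)}$ for $w\in S_n$. Elements $r_{ij}$ with disjoint pairs of indices commute. Relation i) below is that of Fomin and Kirillov \cite{FK}.

\begin{lemma}\label{lemma:r}
For distinct $i,j,k$ the following hold.
\begin{itemize}
\item[i)] $r_{ij}r_{jk}+r_{jk}r_{ki}+r_{ki}r_{ij}=0$.
\item[ii)] $r_{ij}r_{ji}=\omega_{ij}$.
\item[iii)] $[r_{ij},y_j]=\sigma_{ij}$.
\end{itemize}
\end{lemma}

\begin{proof}
i) We have $r^0_{ij}r^0_{jk}=(y_i-y_j)^{-1}(y_i-y_k)^{-1}s_{ij}s_{jk}$. A cyclic permutation of $i,j,k$ does not change $s_{ij}s_{jk}$, and the three coefficients add up to zero. This proves the relation for $r^0$.

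In case $\sfB$, conjugate this relation by the eight elements $c_i^{\delta_i}c_j^{\delta_j}c_k^{\delta_k}$, with exponents in $\{0,1\}$, and add the results. The conjugate of $r^0_{ij}$ depends only on the parity of $\delta_i+\delta_j$. The pair of parities $(\delta_i+\delta_j,\delta_j+\delta_k)$ takes each of its four values twice. So the conjugates of $r^0_{ij}r^0_{jk}$ add up to $2r_{ij}r_{jk}$, and likewise for the other two terms.

ii) We have $(r^0_{ij})^2=-(y_i-y_j)^{-2}$. In case $\sfB$ put $r'=c_ir^0_{ij}c_i$. Then $(r')^2=-(y_i+y_j)^{-2}$, while
$$
r^0_{ij}\,r'=-\frac{1}{y_i^2-y_j^2}\,c_jc_i,\qquad r'\,r^0_{ij}=-\frac{1}{y_i^2-y_j^2}\,c_ic_j
$$
cancel each other. Thus $r_{ij}^2=-\omega_{ij}$ in both cases.

iii) This follows from $s_{ij}y_j=y_is_{ij}$ and $c_ic_js_{ij}y_j=-y_ic_ic_js_{ij}$.
\end{proof}

Define the \emph{Dunkl elements}
$$
x_i=q_i-\sum_{j\neq i}r_{ij}.
$$
They are permuted by $S_n$, and in case $\sfB$ they commute with the Clifford generators. Hence $\sigma_{ij}x_k=x_{s_{ij}(k)}\sigma_{ij}$ for all $k$.

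\begin{lemma}\label{lemma:x}
The following hold.
\begin{itemize}
\item[i)] The elements $x_1,\ldots,x_n$ commute.
\item[ii)] $[y_j,x_i]=\sigma_{ij}$ for $i\neq j$, and $[y_j,x_j]=-\sum_{i\neq j}\sigma_{ij}$.
\item[iii)] Every symmetric polynomial in $x_1,\ldots,x_n$ belongs to $F$.
\end{itemize}
\end{lemma}

\begin{proof}
i) For $i\neq j$ we have
$$
[x_i,x_j]=[q_i+q_j,r_{ij}]+\sum_{k\neq i,j}\big([r_{ij},r_{jk}]+[r_{jk},r_{ki}]+[r_{ki},r_{ij}]\big).
$$
The first term is zero. The $k$-th summand vanishes by Lemma~\ref{lemma:r} i), applied to $(i,j,k)$ and to $(k,j,i)$.

ii) The first formula follows from Lemma~\ref{lemma:r} iii). It implies the second one, because $\sum_ix_i=\sum_iq_i$ commutes with $y_j$.

iii) Let $k\geq1$ and $h_{ij}=\sum_{a+b=k-1}x_i^ax_j^b$. By ii),
$$
[y_j,x_i^k]=h_{ij}\sigma_{ij}\quad(i\neq j),\qquad [y_j,x_j^k]=-\sum_{i\neq j}h_{ij}\sigma_{ij}.
$$
So $\sum_ix_i^k$ commutes with every $y_j$, and therefore lies in $F$.
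\end{proof}

\subsection{The product formula}

A \emph{matching} of $[n]$ is a set of pairwise disjoint subsets of cardinality two. Define
$$
\Phi(q_1,\ldots,q_n)=\sum_{\mathfrak m}\ \prod_{\{i,j\}\in\mathfrak m}\omega_{ij}\prod_{i\text{ not covered by }\mathfrak m}q_i\ \in F,
$$
where $\mathfrak m$ runs over the matchings of $[n]$. In case $\sfA$ this is a classical integral of the Calogero--Moser system \cite{Wo}.

\begin{proposition}\label{prop:product}
We have the equality of formal series in $t$
\begin{equation}\label{eq:product}
\prod_{i=1}^n\big(x_i+\xi'(y_i)\big)=\Phi\big(q_1+\xi'(y_1),\ldots,q_n+\xi'(y_n)\big),
\end{equation}
and the factors on the left commute.
\end{proposition}

\begin{proof}
We first show that $x_1\cdots x_n=\Phi(q_1,\ldots,q_n)$. A term in the expansion of the product is given by choosing, for each $i$, either $q_i$ or one of the $-r_{ij}$. Attach to it the multigraph on $[n]$ with an edge $\{i,j\}$ for each chosen $r_{ij}$, and the ordered product $w\in S_n$ of the corresponding transpositions. The term is an $F$-linear combination of standard basis elements with permutation part $w$. Since $x_1\cdots x_n\in F$ by Lemma~\ref{lemma:x} iii), it equals the sum of the terms with $w=1$.

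Take such a term, and a connected component of its graph with $k$ vertices. The transpositions of this component have product $1$. Multiply them one at a time. Each step changes the number of cycles by $\pm1$. In $k-1$ of the steps the new edge joins two components of the graph formed by the previous edges, and in these steps the number of cycles drops. There are as many rises as drops, so the component has at least $2k-2$ edges. By construction it has at most $k$ edges.

It follows that every component is either an isolated vertex $i$, which contributes $q_i$, or a double edge $\{i,j\}$, which contributes $r_{ij}r_{ji}=\omega_{ij}$. Factors from different components commute, so the sum of these terms is $\Phi(q_1,\ldots,q_n)$.

Now give complex values to finitely many $t_k$, and set the others to zero. The substitution $q_i\mapsto q_i+\xi'(y_i)$ is an automorphism of $F$. It commutes with $S_n$, and in case $\sfB$ it commutes with the sign changes because $\xi'$ is even. So it extends to an automorphism of $\calD$ fixing $A_n$. This automorphism sends $x_i$ to $x_i+\xi'(y_i)$, and both claims follow.
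\end{proof}

Let $H\subset\calD$ be the subalgebra generated by $A_n$ and by the $x_i$ and $y_i$. Write the series \eqref{eq:product} as $\sum_{\lambda\in\scrP}Z_\lambda b_\lambda(t)$.

\begin{proposition}\label{prop:central}
The elements $Z_\lambda$ lie in the centre of $H$, and the family $(Z_\lambda)_{\lambda\subset\rho}$ satisfies every polynomial equation of $\widehat X$.
\end{proposition}

\begin{proof}
The left side of \eqref{eq:product} shows that $Z_\lambda\in H$. The right side shows that $Z_\lambda$ is an element of $F$ invariant under $S_n$, and in case $\sfB$ under the sign changes. Hence it is central in $\calD$.

Since the $Z_\lambda$ are rational functions, it is enough to check the equations at complex values of $q_i,y_i$ with $y_i\neq\pm y_j$ for $i\neq j$. Let $\tau_\varepsilon$ be the series of Theorem~\ref{teo:solitons} with
$$
\alpha_i=-(1+\varepsilon q_i),\qquad u_i=y_i+\varepsilon,\qquad v_i=y_i ,
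$$
where $\varepsilon$ is small. Write $-\alpha_ie^{\xi(u_i)-\xi(v_i)}=1+\eta_i$ and $K_{ij}=1+\eta_{ij}$. The two fractions which occur in $K_{ij}$ become
$$
1+\frac{\varepsilon^2}{(y_i-y_j)^2-\varepsilon^2}\qquad\text{and}\qquad 1+\frac{\varepsilon^2}{(y_i+y_j)(y_i+y_j+2\varepsilon)} .
$$
Therefore, coefficientwise in $t$,
$$
\eta_i=\varepsilon\big(q_i+\xi'(y_i)\big)+O(\varepsilon^2),\qquad \eta_{ij}=\varepsilon^2\omega_{ij}+O(\varepsilon^3).
$$
Expand
$$
\tau_\varepsilon=\sum_{I\subset[n]}(-1)^{|I|}\prod_{i\in I}(1+\eta_i)\prod_{i,j\in I,\ i<j}(1+\eta_{ij})
$$
in the $\eta_i$ and $\eta_{ij}$. A squarefree monomial whose indices cover the set $J$ has coefficient $\sum_{I\supset J}(-1)^{|I|}$, which is zero unless $J=[n]$. The remaining monomials are $O(\varepsilon^n)$, and they are $O(\varepsilon^{n+1})$ unless each index occurs exactly once. Thus
$$
\lim_{\varepsilon\to0}\,(-\varepsilon)^{-n}\tau_\varepsilon=\Phi\big(q_1+\xi'(y_1),\ldots,q_n+\xi'(y_n)\big).
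$$
As $\widehat X$ is a closed cone, the claim follows from Theorem~\ref{teo:solitons}.
\end{proof}

\section{Universal coordinates for the Wronski map}\label{s:coordinates}

\subsection{The standard module}

By Lemma~\ref{lemma:x}, the algebra $H$ is spanned by the products $x^{\mathbf a}gy^{\mathbf b}$, where $x^{\mathbf a}$ and $y^{\mathbf b}$ are monomials and $g$ is in the standard basis of $A_n$. These products are linearly independent, because their leading terms $q^{\mathbf a}gy^{\mathbf b}$ for the degree in $q$ are so. Hence we may identify the left $H$-module
$$
\calM=H\Big/\sum_iHy_i
$$
with $A_n[z]=A_n\otimes\mC[z_1,\ldots,z_n]$, sending the class of $x^{\mathbf a}g$ to $z^{\mathbf a}g$. We stress that in the algebra $A_n[z]$ the variables $z_i$ are central.

The element $x_i$ acts on $\calM$ as multiplication by $z_i$. A permutation $w$ acts by permuting the variables and multiplying by $w$ on the left, and $c_i$ acts by left multiplication. Since the standard basis normalizes the span of the $y_i$, right multiplication by $A_n$ is also defined on $\calM$, and it commutes with $H$.

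A central element of $H$ thus acts on $\calM$ as an endomorphism of the right $A_n[z]$-module $A_n[z]$, that is, as left multiplication by its value at $1$. We obtain an algebra homomorphism $\theta$ from the centre of $H$ to $A_n[z]$.

\begin{theorem}\label{teo:relations}
We have $\theta(Z_\lambda)=\beta_\lambda(z)$ for all $\lambda\in\scrP$. In particular the following hold.
\begin{itemize}
\item[i)] The $\beta_\lambda(z)$ commute, and $(\beta_\lambda(z))_{\lambda\subset\rho}$ satisfies every polynomial equation of $\widehat X$.
\item[ii)] A permutation of the variables $z_i$ conjugates all the $\beta_\lambda(z)$ by one and the same element of $S_n$.
\end{itemize}
\end{theorem}

\begin{proof}
For $S\subset[n]$ put $z_S=\prod_{j\in S}z_j$. Let $i\notin S$ and $g\in A_n$. We have $[y_i,x_j]=\sigma_{ji}$ for $j\in S$, and $\sigma_{ji}$ commutes with $x_k$ for $k\neq i,j$. Moreover $y_i$ kills $g\in\calM$. Therefore
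$$
y_i\cdot z_Sg=\sum_{j\in S}z_{S\smallsetminus\{j\}}\,\sigma_{ji}\,g .
$$
Suppose that $S\subset[i-1]$. Iterating the last formula we get
$$
\big(x_i+\xi'(y_i)\big)\cdot z_Sg=(z_i+t_1)\,z_Sg+\sum_J|J|\,t_{|J|}\,z_{S\smallsetminus J}\,C_J\,g,
$$
where $J$ runs over the subsets of $S\cup\{i\}$ which contain $i$ and have $1<|J|\in\calK$.

Apply the factors of \eqref{eq:product} to $1\in\calM$, in the order $i=1,\ldots,n$. Step $i$ does one of three things. It creates a factor $z_i$, or it creates a factor $t_1$, or it creates a block $J$ with maximum $i$ by using up the factors $z_j$ with $j\in J\smallsetminus\{i\}$. Every term in the expansion of \eqref{eq:T} arises from exactly one sequence of such choices. So the result is $T(z;t)$, which proves the first claim.

Statement i) now follows from Proposition~\ref{prop:central}. Statement ii) expresses the fact that $Z_\lambda$ commutes with the action of $S_n$ on $\calM$.
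\end{proof}

Two further properties are visible in \eqref{eq:T}. Writing $z+a=(z_1+a,\ldots,z_n+a)$, we have
\begin{equation}\label{eq:translation}
e^{a\partial}\,T(z;t)=T(z+a;t),\qquad\qquad T(z;u,0,0,\ldots)=\prod_{i=1}^n(u+z_i).
\end{equation}

\subsection{The idempotents}

The series $T(z;t)$ is homogeneous of degree $n$ if the $z_i$ have degree one. So $\beta_\lambda=0$ for $|\lambda|>n$, and $\beta_\nu\in A_n$ for $|\nu|=n$. In the latter case set
$$
e^\nu=\frac{f^\nu}{n!}\,\beta_\nu .
$$
This defines $e^\lambda\in A_{|\lambda|}$ for every $\lambda\in\scrP$. If $I\subset[n]$ and $|I|=|\lambda|$, let $e^\lambda_I\in A_I$ be the corresponding element. Collecting the monomials in $z$ in \eqref{eq:T} gives
\begin{equation}\label{eq:beta}
\beta_\lambda(z)=\frac{|\lambda|!}{f^\lambda}\sum_{I\subset[n],\ |I|=|\lambda|}e^\lambda_I\,\prod_{i\notin I}z_i .
\end{equation}

\begin{proposition}\label{prop:idempotents}
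The elements $e^\nu$ with $|\nu|=n$ are non-zero, pairwise orthogonal central idempotents of $A_n$, with sum $1$. Moreover $\beta_\lambda(z)\,e^\nu=0$ whenever $\lambda\not\subset\nu$.
\end{proposition}

\begin{proof}
The $\beta_\lambda$ do not depend on $\rho$, so we may take $\rho$ as large as we like. Let $\lambda\not\subset\nu$. If $\lambda\supset\nu$, then $|\lambda|>n$ and $\beta_\lambda=0$. Otherwise, by Theorems~\ref{teo:straightening} and \ref{teo:relations}, $\beta_\lambda\beta_\nu$ is a linear combination of products $\beta_\eta\beta_\zeta$ with $|\eta|>n$, so it is zero. This proves the last claim, and also the orthogonality.

Comparing the coefficients of $u^n$ in \eqref{eq:translation} gives $\sum_\nu e^\nu=1$, so the $e^\nu$ are idempotents. On the subspace $A_n\subset\calM$, the element $Z_\nu$ acts as left multiplication by $\beta_\nu$, and it commutes with left multiplication by $A_n$. Hence $e^\nu$ is central.

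Finally, $C_J$ only involves permutations which are cycles with support $J$. So the coefficient of the standard basis element $1$ in $T(0;t)$ is $t_1^n$. By \eqref{eq:pieri}, the coefficient of $1$ in $\beta_\nu$ is positive.
\end{proof}

\begin{example}
In case $\sfA$, $C_J$ is the sum of all the cycles with support $J$. The Frobenius character formula gives $\beta_\nu=\sum_{w\in S_n}\chi^\nu(w)\,w$ for $|\nu|=n$, and \eqref{eq:beta} becomes the definition of \cite{KaP}.

In case $\sfB$, let $n=3$ and $C=\sigma_{13}\sigma_{23}+\sigma_{23}\sigma_{13}$. We have $b_{1}=t_1$, $b_2=t_1^2/2$, $b_3=t_1^3/6+t_3$ and $b_{21}=t_1^3/6-2t_3$. Hence
\begin{gather*}
\beta_\varnothing=z_1z_2z_3,\qquad \beta_1=z_1z_2+z_1z_3+z_2z_3,\qquad \beta_2=2(z_1+z_2+z_3),\\
\beta_3=4+C,\qquad \beta_{21}=2-C .
\end{gather*}
The equation $\Delta_\varnothing\Delta_{321}=\Delta_1\Delta_{32}-\Delta_2\Delta_{31}+\Delta_3\Delta_{21}$ of $\OG(3,7)$ reduces to $(4+C)(2-C)=0$.
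\end{example}

\subsection{The fibres of the Wronski map}

Let $\nu\subset\rho$ and $n=|\nu|$. Let $\Omega$ be the set of those $\tau$ in the cone over $X_\nu$ such that $\Delta_\nu(\tau)=n!/f^\nu$, that is, such that $\Wr_\tau$ is monic of degree $n$. This is a copy of the cell of $\nu$. By Subsection~\ref{ssec:schubert}, $\Wr:\Omega\to\mA^n$ is a finite morphism of degree $f^\nu$ between affine spaces, and in particular it is flat.

Let $M$ be a non-zero finite dimensional $A_n$-module on which $e^\nu$ acts as the identity, for instance $M=e^\nu A_n$.

\begin{theorem}\label{teo:spectrum}
Let $z\in\mC^n$, and let $\Omega_z$ be the scheme theoretic fibre of $\Wr$ over $\prod_i(u+z_i)$.
\begin{itemize}
\item[i)] The joint eigenvalues of $(\beta_\lambda(z))_{\lambda\subset\rho}$ on $M$ are exactly the points of $\Omega_z$. The generalized eigenspace of a point has dimension equal to $\dim M/f^\nu$ times its multiplicity in $\Omega_z$.
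\item[ii)] If the $z_i$ are distinct, then $\Delta_\lambda\mapsto\beta_\lambda(z)$ defines an embedding of algebras $\mC[\Omega_z]\to\End(M)$.
\end{itemize}
\end{theorem}

\begin{proof}
Regard first the $z_i$ as variables. Put $B=\mC[\Omega]$ and $S=\mC[z]^{S_n}$, and identify $S$ with a subring of $B$ by means of $\Wr$. By Theorem~\ref{teo:relations} and Proposition~\ref{prop:idempotents}, the assignment $\Delta_\lambda\mapsto\beta_\lambda(z)$ makes $M[z]$ a $B$-module. By \eqref{eq:translation}, the induced action of $S$ is the obvious one. In particular, after specializing $z$, the space $M$ is a $\mC[\Omega_z]$-module, and all the joint eigenvalues lie in $\Omega_z$.

As an $S$-module, $M[z]$ is free of rank $n!\dim M$. So it is a maximal Cohen--Macaulay module over the regular domain $B$. It is therefore projective over $B$, of rank $r=n!\dim M/f^\nu$.

i) Let $h\in B$. Let $\chi_h$ be its characteristic polynomial on $M[z]$ over $\mC[z]$, and let $\psi_h$ be its characteristic polynomial on $B$ over $S$. The coefficients of $\chi_h$ lie in $S$ by Theorem~\ref{teo:relations} ii). The characteristic polynomial of $h$ on $M[z]$ over $S$ is the norm of $\chi_h$, hence it equals $\chi_h^{n!}$. Computing it over the field of fractions of $S$, we see that it also equals $\psi_h^{r}$. Thus $\chi_h^{n!}=\psi_h^{r}$. The claim follows by specializing $z$ and choosing $h$ with distinct values at the points of $\Omega_z$.

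ii) Let $\mathfrak p\subset S$ be the maximal ideal defined by $z$. The module $M[z]/\mathfrak pM[z]$ is projective of rank $r>0$ over $\mC[\Omega_z]$, so it is faithful. If the $z_i$ are distinct, it is the direct sum of the specializations of $M[z]$ at the $n!$ permutations of $z$. These are isomorphic to each other by Theorem~\ref{teo:relations} ii), so each of them is faithful.
\end{proof}

\begin{remark}
Give $A_n$ the Hermitian form for which the standard basis is orthonormal. The algebra $A_I$ is spanned by a finite group of unitary operators, so its central idempotents $e^\lambda_I$ act as orthogonal projections. By \eqref{eq:beta}, $\beta_\lambda(z)$ is self-adjoint for real $z$, and positive semidefinite if all $z_i\geq0$. Hence the points of $\Omega_z$ are real for real $z$, and $\Omega_z$ is reduced if the $z_i$ are also distinct. This recovers the theorems of \cite{MTV1}, \cite{MTV2} and \cite{Pu} on these fibres. If all $z_i\geq0$, then all the coordinates of the points of $\Omega_z$ are non-negative, as shown in \cite{KaP} in case $\sfA$.
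\end{remark}

\section{Ulrich sheaves on intersections of Schubert varieties}\label{s:ulrich}

Let $a_1,\ldots,a_s\in\mC$ be distinct and let $\nu,\mu_1,\ldots,\mu_s\subset\rho$. Throughout this section we assume that the scheme
$$
Y=X_\nu\cap X^{\mu_1}(a_1)\cap\ldots\cap X^{\mu_s}(a_s)
$$
is not empty, and we set
$$
n=|\nu|,\qquad d=n-\sum_j|\mu_j|,\qquad G(u)=\prod_j(u-a_j)^{|\mu_j|}.
$$
Let $R$ be the quotient of $\mC[\widehat X]$ by the linear equations of these Schubert varieties, so that $Y=\operatorname{Proj}R$.

\subsection{A finite projection}

By \eqref{eq:order}, the Wronski polynomial of a point of $Y$ is a non-zero multiple of $G$ of degree at most $n$. In particular $d\geq0$. For $\tau$ in the span of the $b_\lambda$ with $\lambda\subset\nu$, let $\sum_{i=0}^d\ell_i(\tau)u^i$ be the quotient in the Euclidean division of $\Wr_\tau$ by $G$. The $\ell_i$ are linear forms with no common zero on $Y$. So they define a finite morphism
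$$
\pi:Y\longrightarrow\mP^d,\qquad \pi^*\calO(1)=\calO_Y(1).
$$
Let $Y^\circ\subset Y$ be the set of points whose Wronski polynomial has degree $n$ and vanishes at each $a_j$ with order exactly $|\mu_j|$.

\begin{lemma}\label{lemma:dense}
The scheme $Y$ has pure dimension $d$, and $Y^\circ$ is dense in $Y$.
\end{lemma}

\begin{proof}
Since $X$ is smooth, every irreducible component of $Y$ has dimension at least $d$. Since $\pi$ is finite, every component has dimension $d$ and maps onto $\mP^d$. It remains to notice that $Y^\circ$ is the inverse image of the complement of $s+1$ hyperplanes.
\end{proof}

\subsection{Specialization of the universal coordinates}

Choose a partition of $\{d+1,\ldots,n\}$ into sets $I_1,\ldots,I_s$ with $|I_j|=|\mu_j|$. From now on we set
$$
z_i=-a_j\quad\text{for } i\in I_j,
$$
and we keep $z_1,\ldots,z_d$ as variables. Let $M$ be as in Theorem~\ref{teo:spectrum}, and define
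$$
N=\bigcap_{j=1}^s e^{\mu_j}_{I_j}M\ \subset M .
$$

\begin{lemma}\label{lemma:N}
The operators $\beta_\lambda(z)$ preserve $N[z_1,\ldots,z_d]$, and $\Delta_\lambda\mapsto\beta_\lambda(z)$ defines an algebra homomorphism
$$
R\longrightarrow\End(N)[z_1,\ldots,z_d].
$$
It sends $\sum_i\ell_iu^i$ to $(u+z_1)\cdots(u+z_d)$.
\end{lemma}

\begin{proof}
Fix $j$, and write $\mu=\mu_j$, $e=e^{\mu}_{I_j}$ and $\beta'_\lambda=\beta_\lambda(z+a_j)$. By \eqref{eq:translation}, the $\beta'_\lambda$ are the coefficients of $e^{a_j\partial}T(z;t)$. In particular the families $(\beta'_\lambda)$ and $(\beta_\lambda(z))$ have the same linear span.

The entries of $z+a_j$ with index in $I_j$ vanish. So only the sets $I\supset I_j$ contribute to the expression \eqref{eq:beta} of $\beta'_\lambda$. For such a set we have $e\in A_I$, and $e^\lambda_I$ is central in $A_I$. Hence $e$ commutes with all the $\beta'_\lambda$, and so with all the $\beta_\lambda(z)$. This proves the first claim. We also get $\beta'_\lambda=0$ for $|\lambda|<|\mu|$, and
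\begin{equation}\label{eq:lowest}
\beta'_\mu=\frac{|\mu|!}{f^\mu}\ e\prod_{i\notin I_j}(z_i+a_j).
\end{equation}
As $a_1,\ldots,a_s$ are distinct, $\beta'_\mu$ acts on $N[z_1,\ldots,z_d]$ as multiplication by a non-zero polynomial.

Let $\lambda\subset\rho$ with $\lambda\not\supset\mu$. If $\lambda\subset\mu$, then $|\lambda|<|\mu|$ and $\beta'_\lambda=0$. Otherwise, by Theorems~\ref{teo:straightening} and \ref{teo:relations}, $\beta'_\lambda\beta'_\mu$ is a linear combination of products $\beta'_\eta\beta'_\zeta$ with $|\zeta|<|\mu|$, so it is zero. In either case $\beta'_\lambda$ kills $N[z_1,\ldots,z_d]$. Thus the equations of $X^{\mu_j}(a_j)$ are satisfied.

The equations of $\widehat X$ and of $X_\nu$ hold by Theorem~\ref{teo:relations} and Proposition~\ref{prop:idempotents}. The last claim follows from \eqref{eq:translation}, because $\prod_{i>d}(u+z_i)=G(u)$.
\end{proof}

\begin{lemma}\label{lemma:support}
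Let $\tau\in\Omega$ represent a point of $Y^\circ$, and specialize $z_1,\ldots,z_d$ so that $\Wr_\tau(u)=G(u)(u+z_1)\cdots(u+z_d)$. Then $\tau$ is a joint eigenvalue of the $\beta_\lambda(z)$ on $N$. In particular $N\neq0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{teo:spectrum} there is a joint eigenvector $v\in M$ with eigenvalue $\tau$. For each $j$, the operator $\beta_{\mu_j}(z+a_j)$ multiplies $v$ by $\Delta_{\mu_j}(e^{a_j\partial}\tau)$. This number is not zero, by \eqref{eq:order} and the definition of $Y^\circ$. By \eqref{eq:lowest} it follows that $v\in e^{\mu_j}_{I_j}M$. Hence $v\in N$.
\end{proof}

\subsection{Construction of the sheaves}

Let $P=(\mP^1)^d$, with affine coordinates $z_1,\ldots,z_d$, and let $L=\calO_P(1,\ldots,1)$. The global sections of $L$ are the polynomials of degree at most one in each variable. The elementary symmetric polynomials define the quotient by $S_d$, a finite morphism $\varpi:P\to\mP^d$ with $\varpi^*\calO(1)=L$.

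\begin{proposition}\label{prop:transfer}
For every line bundle $\calL$ on $P$ there is a coherent $\calO_Y$-module $\calE_\calL$ with support $Y$ such that
$$
H^i\big(Y,\calE_\calL(k)\big)\simeq N\otimes H^i(P,\calL\otimes L^k)\qquad\text{for all } i,k\in\mathbb Z .
$$
\end{proposition}

\begin{proof}
By \eqref{eq:beta}, the restriction of $\beta_\lambda(z)$ to $N$ is a global section of $\End(N)\otimes L$. By Lemma~\ref{lemma:N}, these sections commute and satisfy the homogeneous relations of $R$ on $\mA^d$, hence on all of $P$. Therefore
$$
\Gamma=\bigoplus_{k\geq0}N\otimes H^0(P,\calL\otimes L^k)
$$
is a graded $R$-module. The linear forms $\ell_0,\ldots,\ell_d$ act on it as the sections which define $\varpi$. So, as a module over $\mC[\ell_0,\ldots,\ell_d]$, $\Gamma$ is finitely generated and its associated sheaf is $N\otimes\varpi_*\calL$.

Let $\calE_\calL$ be the sheaf on $Y=\operatorname{Proj}R$ associated with $\Gamma$. It is coherent, and $\pi_*\calE_\calL\simeq N\otimes\varpi_*\calL$. Since $\pi$ and $\varpi$ are finite, the projection formula gives the isomorphisms in cohomology.

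To compute the support, consider the affine open subset $\{\ell_d\neq0\}$ of $\mP^d$. Its inverse image in $P$ is $\mA^d$, where $\calL$ is trivial. Its inverse image in $Y$ contains $Y^\circ$, and there $\calE_\calL$ corresponds to the module $N[z_1,\ldots,z_d]$ of Lemma~\ref{lemma:N}. By Lemma~\ref{lemma:support}, each point of $Y^\circ$ lies in the support of a quotient of this module, obtained by specializing $z_1,\ldots,z_d$. So the support of $\calE_\calL$ contains $Y^\circ$, and it equals $Y$ by Lemma~\ref{lemma:dense}.
\end{proof}

We apply this to the line bundles which are used to construct Ulrich bundles on Veronese varieties (see \cite{Be}).

\begin{theorem}\label{teo:ulrich}
Let $k\geq1$ and $\calL=\calO_P(k-1,2k-1,\ldots,dk-1)$. Then $\calE_\calL$ has support $Y$ and is Ulrich with respect to $\calO_Y(k)$.
\end{theorem}

\begin{proof}
We have $\dim Y=d$ by Lemma~\ref{lemma:dense}. For $1\leq j\leq d$, the line bundle $\calL\otimes L^{-jk}$ has degree $-1$ on the $j$-th factor of $P$. By the K\"unneth formula all its cohomology vanishes, and the claim follows from Proposition~\ref{prop:transfer}.
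\end{proof}

\begin{corollary}
Let $Y=X_\nu\cap X^\mu$, with $\mu\subset\nu$, be a Richardson variety in a Grassmannian or in a maximal orthogonal Grassmannian. Then the homogeneous coordinate ring of $Y$ has a maximal Cohen--Macaulay module with a linear resolution over $\mC[V]$, and a power of the Chow form of $Y$ is the determinant of a matrix of linear forms in the Pl\"ucker coordinates.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{teo:ulrich} with $s=1$, $a_1=0$ and $k=1$. By \cite{ESW}, both properties hold for every projective variety which is the support of an Ulrich sheaf.
\end{proof}

\end{document}
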